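\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\tw}{\tilde w}
\newcommand{\tF}{\widetilde F}
\newcommand{\tL}{\widetilde L}
\newcommand{\tM}{\widetilde M}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[Algebraic solutions of the $SU(\infty)$ Toda equation]{Projective structures, quartic ODEs and the density of algebraic $SU(\infty)$ Toda fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Waterhouse associated a solution of the $SU(\infty)$ Toda equation to a projective surface with a symmetry. We express all solutions in their two--function family by one formula, extend it to a strictly larger three--function family governed by a quartic ODE, and invert the correspondence. We then prove that every real--analytic solution of the Toda equation, elliptic or hyperbolic, is locally a uniform limit of algebraic solutions defined by explicit polynomial systems. The approximating solutions can be chosen to have no point symmetries, and to agree with the given solution to any finite order. In particular, hydrodynamic reductions are locally dense among analytic solutions.
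\end{abstract}
\maketitle

\section{Introduction}
This paper contains two results on the $SU(\infty)$--Toda equation
\begin{equation}\label{toda}
U_{XX}+U_{YY}=\epsilon(e^U)_{ZZ},\qquad \epsilon=\pm1 .
\end{equation}
\begin{itemize}
\item[(A)] The correspondence of \cite{DW} between projective structures and Toda fields is the cubic case of a correspondence between quartic first order ODEs and Toda fields.
\item[(B)] There is an explicit class of algebraic solutions without point symmetries which is locally dense among \emph{all} analytic solutions of (\ref{toda}).
\end{itemize}
The main result is (B), and its proof can be read independently of (A). It will be convenient to put $\xi=(X+iY)/2$, $\eta=(X-iY)/2$ and $E=\epsilon e^U$, and to allow complex values of all variables. Then (\ref{toda}) reads
\begin{equation}\label{ctoda}
U_{\xi\eta}=E_{ZZ},\qquad dU=dE/E .
\end{equation}

Equation (\ref{toda}) governs anti--self--dual (ASD) Einstein metrics with a Killing vector \cite{BF,Tod}, scalar--flat K\"ahler metrics with a Killing vector \cite{LeBrun}, and a class of Einstein--Weyl spaces \cite{Ward}. Solutions with no symmetry were found in \cite{CT,MSW}. Large families come from Whitham theory \cite{Kr}, from string equations solved by Laurent polynomials \cite{TT2,MM}, and from hydrodynamic reductions \cite{FKS}. The last of these involve arbitrarily many functions of one variable. The general solution involves two functions of two variables, so it is not clear how much of the solution space such families describe; compare the remarks on the initial value problem in \cite{FK}, and on algebraic solutions in \cite{FKr}.

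Our starting point is the following theorem, which builds on \cite{DM,JT,Tod}.
\begin{theo}\cite[\S3]{DW}\label{thDW}
A generic projective structure with a projective vector field has geodesic equation $y''=A(y)(y')^3+B(y)(y')^2+1$. The quotient of the associated ASD Einstein metric is the Einstein--Weyl structure
\begin{equation}\label{ew}
\begin{split}
h&=V^{-1}\big((Bq-Ap+q^2)dy+dq\big)dy-\big((pq+A)dy+\tfrac12dp\big)^2,\\
\omega&=V(4dq+2p\,dp),\qquad V=(B+p^2+q)^{-1},
\end{split}
\end{equation}
and this structure arises from a solution of the Toda equation.
\end{theo}
The Toda field is computed in \cite{DW} when $A=0$. Our first theorem gives it for all $A$ and $B$, and adds a third arbitrary function.

\begin{theo}\label{thA}
Let $w(y,\xi)$ and $\tw(y,\eta)$ be holomorphic, with $w_\xi\tw_\eta(w-\tw)(w_y-\tw_y)\neq0$. Define $E(\xi,\eta,Z)$ by eliminating $y$ from
\begin{equation}\label{formula}
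Z=\frac1{w-\tw},\qquad E=-\frac{w_\xi\tw_\eta}{(w-\tw)^4}.
\end{equation}
\begin{enumerate}
\item $E$ solves (\ref{ctoda}) if and only if $w$ and $\tw$ satisfy one and the same ODE
\begin{equation}\label{quartic}
w_y=F(y,w),\qquad F=f_4(y)w^4+f_3(y)w^3+f_2(y)w^2+f_1(y)w+f_0(y).
\end{equation}
\item The choice $F=-(w^3+Bw+A)$ gives the Toda field of (\ref{ew}) wherever $p^2+4q\neq0$.
\item A solution for which $U_Z$ is not a function of $Z$ alone has at most two representations (\ref{formula}), up to reparametrising $y$ and adding a common function of $y$ to $w$ and $\tw$.
\item The solution with $F=w^4$ is not equivalent, under the transformations (\ref{point}), to any solution with $f_4=0$. In particular it lies outside the class of Theorem \ref{thDW}.
\end{enumerate}
\end{theo}
If the $f_j$ are real we can take $\tw=\bar w$ and rescale $Z$ by $2i$. This yields the real solutions
\begin{equation}\label{real}
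Z=\frac1{\operatorname{Im}w},\qquad e^U=\frac{|w_\xi|^2}{4(\operatorname{Im}w)^4},\qquad\epsilon=1.
\end{equation}

We turn to (B). A purpose of the construction in \cite{DW} is to produce explicit solutions with no point symmetry, and in the examples given there $e^U$ is an algebraic function. To see how many such solutions exist, let $\Phi=(\Phi_1,\Phi_2)$ be a polynomial automorphism of $\C^2$ with Jacobian one, and let $N$ be the degree of $\Phi^{-1}$. Put
\begin{equation}\label{LM}
L=\lambda+\sum_{j=0}^Nu_j\lambda^{-j},\qquad M=\xi+Z\lambda^{-1}+\sum_{j=2}^Nv_j\lambda^{-j},
\end{equation}
and require that
\begin{equation}\label{system}
\Phi_1(L,M)=\eta+O(\lambda),\qquad \Phi_2(L,M)=E\lambda^{-1}+O(1)\qquad\mbox{as }\lambda\to0 .
\end{equation}
This is a finite system of polynomial equations for $(E,u_j,v_j)$, with parameters $(\xi,\eta,Z)$.
\begin{defi}
A non--vanishing function $E(\xi,\eta,Z)$ is of polynomial type if, for some $\Phi$, it is the first component of a holomorphic branch of isolated solutions of (\ref{system}).
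\end{defi}
Such functions are algebraic and solve (\ref{ctoda}), by Proposition \ref{poly}. Their construction involves no differential equation and no quadrature.

By a translation and a dilation of $(X,Y)$, any germ of a solution of (\ref{toda}) can be moved to the point $m$ with $(X,Y,Z)=(0,0,\epsilon)$, and normalised by $U(m)=0$. These changes preserve algebraicity of $e^U$.

\begin{theo}\label{thB}
Let $\epsilon=\pm1$, let $U$ be a real--analytic solution of (\ref{toda}) near $m$ with $U(m)=0$, and let $k\geq1$. There exist a ball $\B\subset\C^3$ about $m$, and real solutions $U_n$ of (\ref{toda}) which extend holomorphically to $\B$, such that
\begin{enumerate}
\item $U_n\to U$ uniformly on $\B$, and therefore with all derivatives on smaller balls;
\item $\epsilon e^{U_n}$ is of polynomial type, and in particular algebraic;
\item $U_n$ and $U$ have the same $k$--jet at $m$;
\item no non--zero infinitesimal point symmetry of (\ref{toda}) preserves $U_n$ on any open set.
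\end{enumerate}
\end{theo}
For $\epsilon=-1$ the equation is elliptic, so all smooth solutions are analytic and the theorem covers them. For $\epsilon=1$ we do not claim that non--analytic solutions can be approximated on a fixed neighbourhood. However, each of their finite jets is the jet of an analytic solution, by the Cauchy--Kovalevskaya theorem, and hence of an algebraic one. Thus the algebraic solutions obey no common differential constraint beyond the consequences of (\ref{toda}). Corollaries \ref{hydro} and \ref{einstein} give density statements for hydrodynamic reductions and for ASD Einstein metrics. The proof follows the scheme
\[
\begin{array}{ccc}
\text{Analytic Toda field}&\overset{\text{Prop }\ref{patch}}{\longrightarrow}&\text{Area--preserving map near a circle}\\[3pt]
\uparrow{\scriptstyle\, n\to\infty}&&\downarrow{\scriptstyle\,\text{Prop }\ref{shears}}\\[3pt]
\text{Algebraic Toda fields}&\overset{\text{Prop }\ref{stable}}{\longleftarrow}&\text{Polynomial automorphisms of }\C^2 .
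\end{array}
\]

Two of the ingredients are known. The encoding of Toda fields by area--preserving maps is due to Takasaki and Takebe \cite{TT1,TT2}, following Penrose \cite{Pen}, and (\ref{system}) is a string equation in their sense. Approximation by shears is the method of Anders\'en, Lempert, Forstneri\v c and Rosay \cite{An,AL,FR}, with the symplectic case due to Forstneri\v c \cite{Fo1,Fo2}. We prove the versions that we need. What is added here is a normalisation in which the two methods fit together and respect both real structures, and the density theorem which results. We know of no earlier theorem of this kind for (\ref{toda}). For jet density of finite--gap solutions in $1+1$ dimensions see \cite{QS}.

In \S\ref{prelim} we fix conventions, and in \S\ref{secA} we prove Theorem \ref{thA}. Solutions of polynomial type are treated in \S\ref{secpoly}. The three propositions in the diagram occupy \S\ref{sectw}, and \S\ref{secB} contains the proof of Theorem \ref{thB} and its corollaries.

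\section{Toda fields, Weyl structures, and the Lax pair}\label{prelim}
\subsection{Weyl structures and point symmetries}
The Einstein--Weyl structure of a solution of (\ref{ctoda}) is represented by \cite{Ward}
\begin{equation}\label{ewtoda}
h=4E\,d\xi\,d\eta-dZ^2,\qquad\omega=2U_Z\,dZ,
\end{equation}
where $(h,\omega)$ is identified with $(\rho^2h,\omega+2d\ln\rho)$. Equation (\ref{ctoda}) is preserved by
\begin{equation}\label{point}
(\xi,\eta,Z,E)\mapsto\Big(f(\xi),\,g(\eta),\,\alpha Z+\beta,\,\frac{\alpha^2E}{f'g'}\Big)\qquad\mbox{and}\qquad\xi\leftrightarrow\eta,
\end{equation}
with $\alpha\neq0$ and $\beta$ constant. Every infinitesimal point symmetry has the corresponding form $f(\xi)\p_\xi+g(\eta)\p_\eta+(\alpha Z+\beta)\p_Z+(2\alpha-f'-g')\p_U$, see \cite{MSW}.

\begin{prop}\label{wronsk}
Let $U$ be an analytic solution on a connected open set. If the Wronskian $\mathcal W[U]$ of $(1,U_Z,ZU_Z,U_Y,U_X)$ with respect to $Z$ is not identically zero, then no non--zero infinitesimal point symmetry preserves $U$ on any open subset.
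\end{prop}
\pf Invariance means that $fU_\xi+gU_\eta+(\alpha Z+\beta)U_Z=2\alpha-f'-g'$. For fixed $(X,Y)$ this is a linear relation with constant coefficients between the five functions. They are independent for generic $(X,Y)$, so $f=g=\alpha=\beta=0$.\epf

\subsection{The Lax pair}
Following \cite{TT1}, for functions $a,b,u,v$ of $(\xi,\eta,Z)$ with $ab\ne0$ consider the closed two--form
\begin{equation}\label{Omega}
\Omega=d(a\lambda+u)\wedge d\xi-d(b\lambda^{-1}+v)\wedge d\eta+\lambda^{-1}d\lambda\wedge dZ .
\end{equation}
Collecting powers of $\lambda$ shows that $\Omega\wedge\Omega=0$ if and only if
\begin{equation}\label{lax}
a_\eta=av_Z,\qquad b_\xi=bu_Z,\qquad u_\eta+v_\xi=(ab)_Z .
\end{equation}
In that case $E=ab$ solves (\ref{ctoda}), and $\ker\Omega$ is an integrable distribution spanned by
\begin{equation}\label{V}
V_1=\p_\xi-a\lambda\p_Z+(a_Z\lambda+u_Z)\lambda\p_\lambda,\qquad
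V_2=\p_\eta-b\lambda^{-1}\p_Z-(b_Z\lambda^{-1}+v_Z)\lambda\p_\lambda .
\end{equation}

\section{From quartic ODEs to $SU(\infty)$ Toda fields}\label{secA}
The four subsections below prove the four parts of Theorem \ref{thA}.

\subsection{The quartic condition}
As $w_\xi\tw_\eta\ne0$, we can write $w_y=F(y,w)$ and $\tw_y=\tF(y,\tw)$ for some holomorphic $F$ and $\tF$. Primes on these will denote derivatives in the second argument. Put $s=w-\tw=1/Z$. Then $dZ=n\,dy+\mu\,d\xi+\nu\,d\eta$, where
\[
n=-Z^2(F-\tF),\qquad\mu=-Z^2w_\xi,\qquad\nu=Z^2\tw_\eta,\qquad\mbox{and}\qquad E=\mu\nu .
\]
Except on $w$ and $\tw$, the subscripts $\xi,\eta,Z$ refer to the coordinates $(\xi,\eta,Z)$. The coordinate vector fields of the chart $(\xi,\eta,y)$ are $D=\p_\xi+\mu\p_Z$, $\widetilde D=\p_\eta+\nu\p_Z$ and $n\p_Z$. In the chart $(w,\tw,y)$ we have
\[
\delta:=\mu^{-1}D=-s^2\p_w,\qquad\tilde\delta:=\nu^{-1}\widetilde D=s^2\p_{\tw}.
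\]
The mixed derivatives of $Z$ give $\widetilde D\mu=D\nu=2sE$, and
\[
\alpha:=\mu_Z/\mu=\delta n/n,\qquad\beta:=\nu_Z/\nu=\tilde\delta n/n .
\]
Therefore $(\ln\mu)_\eta=\nu(2s-\alpha)$, $\nu_\xi=E(2s-\beta)$ and $\alpha_\xi=\mu(\delta\alpha-\alpha_Z)$, so that
\[
E^{-1}(\ln\mu)_{\xi\eta}=(2s-\alpha)(2s-\beta)-\delta\alpha+\alpha_Z .
\]
Add the analogous formula for $\nu$, and subtract $E^{-1}E_{ZZ}=\alpha_Z+\beta_Z+(\alpha+\beta)^2$. Since $\delta\alpha+\alpha^2=\delta^2n/n$, the result is
\begin{equation}\label{Q}
\frac nE(U_{\xi\eta}-E_{ZZ})=-\big(\delta^2+\tilde\delta^2+4s(\delta+\tilde\delta)-8s^2\big)n=:Q .
\end{equation}
From the expression for $n$ we find
\begin{equation}\label{dn}
\delta n=F'-2(F-\tF)/s,\qquad\tilde\delta n=\tF'-2(F-\tF)/s,
\end{equation}
and one more differentiation gives
\[
Q=12(F-\tF)-6s(F'+\tF')+s^2(F''-\tF'').
\]
Now $\p_w^3Q=s^2\p_w^5F$, so $Q=0$ forces $F$ to be a polynomial in $w$ of degree at most four. For such $F$ the function $Q$ is a polynomial in $w$ of degree at most two. At $w=\tw$ the values of $Q,\p_wQ,\p_w^2Q$ are $12(F-\tF)$, $6(F'-\tF')$ and $2(F''-\tF'')$. Hence $Q=0$ exactly when $\tF$ is the same polynomial as $F$. This proves part (1).

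Set $R=U_Z-2/Z$. From $U_Z=(\delta+\tilde\delta)n/n$ and (\ref{dn}) we obtain, for later use,
\begin{equation}\label{R}
Z^2nR=s^{-2}(F'+\tF')-2s^{-3}(F-\tF)=f_3+2f_4(w+\tw).
\end{equation}

\subsection{Projective structures}
Let $F=-(w^3+Bw+A)$. Then (\ref{quartic}) is the geodesic equation of Theorem \ref{thDW}, written for the slope $w=dx/dy$. Put
\[
p=w+\tw,\qquad q=-w\tw,\qquad\mbox{so that}\qquad s^2=p^2+4q .
\]
Both $w$ and $\tw$ satisfy $w^2=pw+q$. Hence $-F=V^{-1}w+C$ and $-\tF=V^{-1}\tw+C$, where $C=pq+A$. It follows that
\[
\tF\,dw+F\,d\tw=V^{-1}dq-C\,dp,\qquad -F\tF=V^{-1}(Bq-Ap+q^2)-C^2 .
\]
The metric in (\ref{ew}) is therefore
\[
h=-\tfrac14ds^2-(dw-F\,dy)(d\tw-\tF\,dy)=\tfrac14s^4\,(4E\,d\xi\,d\eta-dZ^2).
\]
Removing the factor $s^4/4$ changes $\omega=2Vs\,ds$ into $2Vs\,ds-4\,ds/s=2(2s-Vs^3)\,dZ$. Here $n=1/(Vs)$, so (\ref{R}) gives $U_Z=2s-Vs^3$. Thus (\ref{ew}) is equivalent to (\ref{ewtoda}), which is part (2).

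When $A=0$ the ODE is solved by $w^{-2}=2(G+2i\xi)/G'$, where $G'=\exp(-2\int B\,dy)$. Formula (\ref{real}) then reduces to the solution in \cite[\S3.1]{DW}.

\subsection{The inverse correspondence}
The vector field $\delta+\tilde\delta=\mu^{-1}\p_\xi+\nu^{-1}\p_\eta+2\p_Z$ annihilates $y$ and $w+\tw$. Applying it to (\ref{R}) gives
\begin{equation}\label{quad}
\mu R_\eta+\nu R_\xi+E\,(2R_Z+R^2+6R/Z)=0,\qquad\mbox{where}\quad\mu\nu=E .
\end{equation}
If $U_Z$ is not a function of $Z$ alone, this is a non--trivial equation of degree at most two for $\mu$, with coefficients determined by $E$. So it has at most two holomorphic solutions. Each of them fixes $n\,dy=dZ-\mu\,d\xi-\nu\,d\eta$, and hence fixes $y$ up to reparametrisation. The relation $1/Z=w(y,\xi)-\tw(y,\eta)$ then fixes $w$ and $\tw$ up to a common function of $y$. This proves part (3).

By (\ref{R}), a representation has $f_4=0$ if and only if the one--form
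\begin{equation}\label{theta}
Z^2R\,(dZ-\mu\,d\xi-\nu\,d\eta)=\big(f_3+2f_4(w+\tw)\big)dy
\end{equation}
is closed.

\subsection{An example which is not projective}
For $F=w^4$ take $w^{-3}=3(\xi-y)$ and $\tw^{-3}=3(\eta-y)$. Then
\[
\xi-\eta=\tfrac13(w^{-3}-\tw^{-3}),\qquad Z=\frac1s,\qquad E=-\frac{w^4\tw^4}{s^4},\qquad R=-\frac{2s^3}{w^2+\tw^2}.
\]
Thus $E$ depends only on $(\xi-\eta,Z)$, and $R_\xi=-R_\eta\not\equiv0$. All derivatives of $E$ are homogeneous rational functions of $(w,\tw)$.

Apart from translations of $Z$, the transformations (\ref{point}) preserve the form (\ref{formula}) and the degree of $F$. So we must exclude a representation with $f_4=0$ in which $Z$ is replaced by $z=Z-Z_0$.

Suppose that $Z_0=0$. The substitution $(w,\tw,y)\to(-\tw,-w,\xi+\eta-y)$ gives a second representation with $F=w^4$, in which $\mu=Z^2\tw^4$ rather than $Z^2w^4$. By part (3) there are no others.

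Suppose that $Z_0\neq0$, and let $\mu,\nu$ now belong to the hypothetical representation. Equations (\ref{quad}) and (\ref{theta}) hold with $(Z,R)$ replaced by $(z,\hat R)$, where $\hat R=U_Z-2/z$. By (\ref{quad}), $\mu$ and $\nu$ depend only on $(\xi-\eta,Z)$. The closed form (\ref{theta}) is then invariant under $\p_\xi+\p_\eta$, so $z^2\hat R(\mu+\nu)$ is a constant $C_0$. The identity $(\mu+\nu)^2=4E+(\nu-\mu)^2$ becomes
\[
\frac{C_0^2}{z^4\hat R^2}=4E+\frac{E^2}{R_\xi^2}\big(2\hat R_Z+\hat R^2+6\hat R/z\big)^2 .
\]
Both sides are rational in $(w,\tw)$, so we may compare them at a generic point of the line $s=1/Z_0$. By homogeneity, $E$ is non--zero there and its derivatives are regular. The left side is $O(z^{-2})$. The bracket on the right is $-4z^{-2}+O(z^{-1})$, so the right side has a pole of order at least four. This contradiction proves part (4).\epf

\section{Solutions of polynomial type}\label{secpoly}
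The next statement is an instance of the string equation method of \cite{TT1,TT2}.
\begin{prop}\label{poly}
A function $E$ of polynomial type is algebraic and solves (\ref{ctoda}). Moreover $u_{0,Z}=U_\xi$, and with $u_{-1}=1$, $u_{N+1}=0$ we have
\begin{equation}\label{chain}
u_{j,\xi}=u_{j+1,Z}+j\,u_ju_{0,Z},\qquad u_{j,\eta}=E\,u_{j-1,Z}-(j-1)u_{j-1}E_Z,\qquad0\le j\le N .
\end{equation}
\end{prop}
\pf The branch lies in an irreducible component of the affine variety defined by (\ref{system}). The projection of this component to the space of $(\xi,\eta,Z)$ has a fibre with an isolated point, so the component has dimension three. Hence $E$ is algebraic.

Put $(\tM,\tL)=\Phi(L,M)$ and $\Omega=dL\wedge dM=d\tM\wedge d\tL$. In the coframe $(d\lambda/\lambda,d\xi,d\eta,dZ)$ the components of $\Omega$ are Laurent polynomials in $\lambda$. By (\ref{LM}) its terms of non--negative degree are $d(\lambda+u_0)\wedge d\xi+\lambda^{-1}d\lambda\wedge dZ$. By (\ref{system}) its terms of negative degree are $d\eta\wedge d(E\lambda^{-1})$. So $\Omega$ has the form (\ref{Omega}) with $(a,b,u,v)=(1,E,u_0,0)$. Clearly $\Omega\wedge\Omega=0$, which gives (\ref{lax}) and (\ref{ctoda}). Equations (\ref{chain}) are the coefficients of $\lambda^{-j}$ in $V_1L=V_2L=0$.\epf

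The class is preserved by the dilations
\begin{equation}\label{dil}
E(\xi,\eta,Z)\mapsto t^2E(t\xi,t\eta,Z).
\end{equation}
To see this, replace $(L,M)(\lambda)$ by $(tL,t^{-1}M)(\lambda/t)$, and $\Phi$ by $\Delta\circ\Phi\circ\Delta$ with $\Delta=\operatorname{diag}(t^{-1},t)$.

\subsection{Example}
For $\Phi(x_1,x_2)=(x_1-(x_2+x_1^2)^2,\ x_2+x_1^2)$ the system (\ref{system}) is solved by
\[
L=\lambda+u+2Ev\lambda^{-1}+E^2\lambda^{-2},\qquad M=E\lambda^{-1}+v+2u\lambda+\lambda^2-L^2,
\]
where
\[
\xi=(1-4E)v-u^2,\qquad\eta=(1-4E)u-v^2,\qquad Z=E-2E^2-4Euv .
\]
Taking $v=\bar u$ gives a real solution, with $\epsilon$ the sign of $E$. Solutions of this shape are familiar from matrix models and contour dynamics, see \cite{MM}.

\section{The mini--twistor correspondence and its approximation}\label{sectw}
Let $(x_1,x_2)$ be coordinates on $\C^2$, and put
\[
\gamma(\lambda)=(\lambda,\epsilon/\lambda),\qquad S=\{\gamma(\lambda):|\lambda|=1\},\qquad c(x_1,x_2)=(\bar x_2,\bar x_1).
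\]
Then $c(\gamma(\lambda))=\gamma(\epsilon/\bar\lambda)$, so $c$ preserves the circle $S$ and the conic $x_1x_2=\epsilon$.
\begin{defi}
A holomorphic map from a neighbourhood of $S$ to $\C^2$ is admissible if it preserves $dx_1\wedge dx_2$ and fixes the points of the conic $x_1x_2=\epsilon$ near $S$.
\end{defi}
An admissible map is biholomorphic near $S$. If $\chi$ is admissible, or is a polynomial automorphism with Jacobian one, then the same is true of
\begin{equation}\label{Phichi}
\Phi_\chi=c\circ\chi\circ c\circ\chi^{-1},\qquad\mbox{and}\qquad c\circ\Phi_\chi\circ c=\Phi_\chi^{-1}.
\end{equation}
The patching map of the mini--twistor space will be $\Phi_\chi$. We approximate $\chi$ rather than $\Phi_\chi$ so that the second relation in (\ref{Phichi}), which is the reality condition, holds exactly.

\subsection{The patching map}
The following is a real, analytic and normalised form of \cite[Proposition 2.5.2]{TT2}.
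\begin{prop}\label{patch}
Let $U$ be as in Theorem \ref{thB}, and put $a=e^{U/2}$. There exist an admissible $\chi$ and holomorphic maps $\Gamma=(L,M)$, $\tG=(\tM,\tL)$, defined for $(\xi,\eta,Z)$ near $m$ and for $\frac12<|\lambda|<\infty$, $0<|\lambda|<2$ respectively, such that
\begin{enumerate}
\item $\Gamma=\tG=\gamma$ at $m$, and $\tG=\Phi_\chi\circ\Gamma$ for $|\lambda|=1$;
\item $L=a\lambda+O(1)$ and $M=\xi+Z(a\lambda)^{-1}+O(\lambda^{-2})$ as $\lambda\to\infty$;
\item $\tL=\epsilon a\lambda^{-1}+O(1)$ and $\tM=\eta+O(\lambda)$ as $\lambda\to0$.
\end{enumerate}
If $U$ depends analytically on small real parameters then so does $\chi$, on a fixed neighbourhood of $S$.
\end{prop}
\pf The function
\[
\varphi=\int_\epsilon^ZU\,dZ+\int_0^\xi\!\!\int_0^\eta E_Z|_{Z=\epsilon}\,d\eta\,d\xi
\]
is real for real $(X,Y,Z)$, and satisfies $\varphi_Z=U$ and $\varphi_{\xi\eta}=E_Z$. So $b=\epsilon a$, $u=\varphi_\xi/2$, $v=\varphi_\eta/2$ solve (\ref{lax}), and $u(m)=0$. Let $\Omega$ be given by (\ref{Omega}). Being closed, it is the pull--back of its restriction to any transversal of the foliation $\ker\Omega$. We use two transversals.

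Put $t=1/\lambda$. The foliation is spanned by
\[
tV_1=t\p_\xi-a\p_Z-(a_Z+u_Zt)t\p_t,\qquad V_2=\p_\eta-bt\p_Z+(b_Zt+v_Z)t\p_t .
\]
These fields are holomorphic at $t=0$, and project to a basis of the $(\eta,Z)$--plane. Slide along the leaves to the surface $\{\eta=0,Z=\epsilon\}$, which has coordinates $(\xi,t)$. By compactness this defines first integrals $(\hat\xi,\hat t)$, holomorphic for $|t|\le2$ and $(\xi,\eta,Z)$ near $m$. They equal $(0,t)$ at $m$, and $(\xi,0)$ on $t=0$. Define
\[
L=a(\hat\xi,0,\epsilon)/\hat t+u(\hat\xi,0,\epsilon),\qquad M=\hat\xi+\epsilon/L .
\]
The functions $\hat t/t$ and $tL$ are holomorphic and non--vanishing near $m$, as they equal $1$ at $m$. We have $\Gamma=\gamma$ at $m$, and $\Omega=dL\wedge dM$ because this holds on the transversal. Write $L=L_1\lambda+O(1)$ and $M=\xi+M_{-1}\lambda^{-1}+O(\lambda^{-2})$. Contracting $\Omega=dL\wedge dM$ with $\lambda\p_\lambda$ gives
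\[
a\lambda\,d\xi+dZ=L_1\lambda\,d\xi+d(L_1M_{-1})+O(\lambda^{-1}).
\]
Thus $L_1=a$, and $L_1M_{-1}-Z$ is a constant which vanishes at $m$. This proves (2).

For $\frac12\le|\lambda|\le2$ slide instead to $\{\xi=\eta=0\}$, which is transversal by (\ref{V}). This gives first integrals $(\hat\lambda,\hat Z)$ with $\Omega=\hat\lambda^{-1}d\hat\lambda\wedge d\hat Z$. The map $\Gamma_0=(\epsilon\hat Z)^{1/2}\gamma(\hat\lambda)$ pulls $dx_1\wedge dx_2$ back to $\Omega$, equals $\gamma$ at $m$, and identifies the transversal with a neighbourhood of $S$. As $\Gamma$ is constant on leaves, $\Gamma=\chi\circ\Gamma_0$ for an admissible $\chi$.

The involution $\sigma(\xi,\eta,Z,\lambda)=(\bar\eta,\bar\xi,\bar Z,\epsilon/\bar\lambda)$ satisfies $\sigma^*\overline\Omega=-\Omega$. So it preserves the foliation. It also preserves the second transversal, and hence $\Gamma_0\circ\sigma=c\circ\Gamma_0$. Put $\tG=c\circ\Gamma\circ\sigma$. Then (3) follows from (2), and $\tG=c\circ\chi\circ c\circ\Gamma_0=\Phi_\chi\circ\Gamma$.

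The construction uses only integrals and flows of holomorphic vector fields near compact sets. It therefore depends analytically on parameters.\epf

\subsection{Shears}
A shear is the time--one map of a Hamiltonian $\kappa\ell^r$, where $\kappa\in\C$, $r\ge0$ is an integer, and $\ell$ is a linear form on $\C^2$. Since $\ell$ is constant along the flow, a shear is a polynomial automorphism with Jacobian one.
\begin{prop}\label{shears}
Let $\chi_\tau$ be admissible maps on a common neighbourhood of $S$, depending continuously on $\tau$ in a compact set. There are finite compositions of shears $\chi_{\tau,n}$, continuous in $\tau$, such that $\Phi_{\chi_{\tau,n}}\to\Phi_{\chi_\tau}$ uniformly on a fixed neighbourhood of $S$, and uniformly in $\tau$.
\end{prop}
\pf We suppress $\tau$. All neighbourhoods, truncation orders and step sizes below can be chosen independently of it, and all coefficients depend on it continuously.

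Use the coordinates $x_1$ and $J=x_1x_2-\epsilon$, in which the area form is $x_1^{-1}dx_1\wedge dJ$. The domains $D_\rho=\{|\ln|x_1||<\rho,\ |J|<\rho\}$ shrink to $S$ as $\rho\to0$. Admissibility gives $\chi(x_1,J)=(x_1+Jf,\ J+J^2g)$ with $f,g$ holomorphic. Conjugation by $J\mapsto sJ$ produces the admissible maps
\[
\chi^s(x_1,J)=\big(x_1+sJf(x_1,sJ),\ J+sJ^2g(x_1,sJ)\big),\qquad0\le s\le1,
\]
which join the identity to $\chi$. By compactness they are injective on a common neighbourhood of $S$, and the images contain a common $D_\rho$ with $\rho<1$. The vector field $(\p_s\chi^s)\circ(\chi^s)^{-1}$ on $D_\rho$ is area--preserving and vanishes on $S$. Its contraction with the area form is closed, and has zero period on $S$, which generates $H_1(D_\rho)$. So it has a holomorphic Hamiltonian $H_s$, which we normalise to vanish on $S$.

Expand $H_s$ as a Laurent series in $x_1$ and a Taylor series in $J$. On $D_\rho$ we have
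\[
x_1^{-1}=\frac{x_2}{\epsilon+J}=\epsilon x_2\sum_{j\geq0}(-\epsilon J)^j .
\]
Truncating these series approximates $H_s$ by polynomials in $(x_1,x_2)$, uniformly in $s$ and on compact subsets of $D_\rho$. Choose $\rho'$ so small that the trajectories $\chi^s(D_{\rho'})$ stay in a compact subset of $D_\rho$. By the Cauchy estimates and Gronwall's inequality, the time--one maps of the polynomial Hamiltonians converge to $\chi$ uniformly on $D_{\rho'}$.

The powers $(x_1+jx_2)^r$, $0\le j\le r$, form a basis of the homogeneous polynomials of degree $r$. So each polynomial Hamiltonian is a finite sum of terms $\kappa(s)\ell^r$. Divide $[0,1]$ into short intervals. On each of them freeze the coefficients, and compose the flows of the individual terms. This is a consistent one--step method for the ODE, so it converges uniformly on $D_{\rho'}$ as the step tends to zero. A diagonal sequence gives compositions of shears $\chi_n\to\chi$ on $D_{\rho'}$.

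The maps $\chi_n$ and their limit are biholomorphic, so $\chi_n^{-1}\to\chi^{-1}$ uniformly near $S$. The claim now follows from (\ref{Phichi}).\epf

\subsection{Mini--twistor curves}
Let $\A$ be the Banach algebra of series $f=\sum f_j\lambda^j$ on $|\lambda|=1$ with norm $\sum|f_j|$. Write $\A_{\le i}$ and $\A_{\ge i}$ for the subspaces with the indicated range of powers. Let $\mathcal X$ be the space of
\[
(\Gamma,\tG)=(L,M,\tM,\tL)\in\A_{\le1}\times\A_{\le0}\times\A_{\ge0}\times\A_{\ge-1}\qquad\mbox{with}\quad\tL_{-1}=\epsilon L_1,
\]
normed by the largest of the four norms, and let $o=(\gamma,\gamma)$. For a holomorphic map $\Psi$ defined near $S$, consider the equations
\begin{equation}\label{RH}
\tG-\Psi\circ\Gamma=0,\qquad M_0=\xi,\qquad\tM_0=\eta,\qquad L_1M_{-1}=Z .
\end{equation}

\begin{prop}\label{stable}
Let $\Phi$ be admissible and bounded on a neighbourhood $\mathcal N$ of $S$. There are open balls $\mathcal O\subset\mathcal X$ about $o$, of radius less than one, and $\B\subset\C^3$ about $m$, such that the following holds for all holomorphic $\Psi$ with $\sup_{\mathcal N}|\Psi-\Phi|$ sufficiently small.
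\begin{enumerate}
\item For each $(\xi,\eta,Z)\in\B$ the system (\ref{RH}) has exactly one solution in $\mathcal O$. It is holomorphic on $\B$, and Lipschitz in $\Psi$ for the supremum norms on $\B$ and $\mathcal N$. We write $U[\Psi]=2\ln L_1$.
\item If $\Psi=\Phi_\chi$ for a polynomial automorphism $\chi$ with Jacobian one, then $U[\Psi]$ is a real solution of (\ref{toda}), and $\epsilon e^{U[\Psi]}$ is of polynomial type.
\end{enumerate}
\end{prop}
\pf Choose $r>1$ and $\rho>0$ such that $\gamma(\lambda)+x\in\mathcal N$ whenever $r^{-1}\le|\lambda|\le r$ and $|x_1|,|x_2|\le\rho$. If $G$ is bounded and holomorphic on $\mathcal N$, the Cauchy estimates give
\[
G(\gamma(\lambda)+x)=\sum G_{ij}(\lambda)x_1^ix_2^j,\qquad\|G_{ij}\|_{\A}\le C\rho^{-i-j}\sup|G| .
\]
So $\Gamma\mapsto G\circ\Gamma$ is holomorphic on the ball of radius $\rho/2$ about $\gamma$ in $\A^2$, with $C^1$--norm at most a constant times $\sup|G|$. The left sides of (\ref{RH}) thus define a holomorphic map $\mathcal F_\Psi$ from a ball about $o$ to $\A^2\times\C^3$. It is Lipschitz in $\Psi$ in the $C^1$--norm, and $\mathcal F_\Phi(o)=(0,m)$. Part (1) will follow from the contraction mapping proof of the inverse function theorem, once we show that $d\mathcal F_\Phi(o)$ is invertible.

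The differentials of the three scalar components are independent. It is therefore enough to show that the differential of $\tG-\Phi\circ\Gamma$ maps their common kernel bijectively onto $\A^2$. The components of a variation in the coframe $(dx_1/x_1,dJ)$ along $\gamma$ are
\[
f=\lambda^{-1}\dot L,\qquad g=\lambda\dot M+\epsilon f,\qquad\tilde f=\lambda^{-1}\dot{\tM},\qquad\tilde g=\lambda\dot{\tL}+\epsilon\tilde f .
\]
In these variables the common kernel is described by
\begin{equation}\label{kernel}
f\in\A_{\le0},\qquad g\in\A_{\le-1},\qquad\tilde f,\tilde g\in\A_{\ge0},\qquad\tilde g_0=\epsilon(f_0+\tilde f_0).
\end{equation}
Since $\Phi$ is admissible, its differential along $\gamma$ is $(f,g)\mapsto(f+Kg,g)$ for some $K\in\A$. The map to be inverted is therefore
\[
(f,g,\tilde f,\tilde g)\mapsto(\tilde f-f-Kg,\ \tilde g-g).
\]
Prescribing the second component determines $g$ and $\tilde g$, because $\A=\A_{\le-1}\oplus\A_{\ge0}$. Prescribing the first then determines $f$ and $\tilde f$ up to a common constant. The last relation in (\ref{kernel}) fixes this constant. This proves (1).

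Now let $\Psi$ be as in (2), and let $N$ be the degree of $\Psi^{-1}$. Both components of $\tG$ lie in $\A_{\ge-1}$, so both components of $\Gamma=\Psi^{-1}\circ\tG$ lie in $\A_{\ge-N}$. Hence $L$ and $M$ are Laurent polynomials. After the substitution $\lambda\to\lambda/L_1$ they take the form (\ref{LM}), and satisfy (\ref{system}) for the automorphism $\Psi$, with $E=\epsilon L_1^2$. Conversely, any nearby solution of (\ref{system}) gives a solution of (\ref{RH}) in $\mathcal O$ on rescaling $\lambda$ by $(\epsilon E)^{1/2}$. By uniqueness our solution of (\ref{system}) is isolated. So $E$ is of polynomial type, and Proposition \ref{poly} applies.

It remains to prove reality. The one--form $\Psi^*(x_2dx_1)-x_2dx_1$ is closed on $\C^2$, and so exact. Therefore
\[
\tL_{-1}\tM_1=\operatorname{res}\tL\,d\tM=\operatorname{res}M\,dL=L_1M_{-1}=Z .
\]
The map $(\Gamma,\tG)(\lambda)\mapsto(c\circ\tG,\,c\circ\Gamma)(\epsilon/\bar\lambda)$ is an isometry of $\mathcal X$ which fixes $o$ and replaces $L_1$ by $\overline{L_1}$. By (\ref{Phichi}) and the residue identity, it takes the solution of (\ref{RH}) at $(\xi,\eta,Z)$ to a solution at $(\bar\eta,\bar\xi,\bar Z)$. Uniqueness shows that $L_1$ is real for real $(X,Y,Z)$. As $|L_1-1|<1$, the function $U[\Psi]$ is real.\epf

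\section{Density of algebraic Toda fields}\label{secB}
\subsection{Proof of Theorem \ref{thB}}
Put $z=Z-\epsilon$. Let $\mathcal P$ be the space of real polynomials $\tau=\tau_0(Y,z)+X\tau_1(Y,z)$ of degree at most $k+4$ with no constant term. Let $U_\tau$ be the solution of (\ref{toda}) which has the same Cauchy data on $X=0$ as $U+\tau$. By the Cauchy--Kovalevskaya theorem it is jointly analytic in $(X,Y,Z,\tau)$ near $(m,0)$. Also $U_0=U$ and $U_\tau(m)=0$.

For a solution $U'$ with $U'(m)=0$, let $\pi(U')\in\mathcal P$ consist of those terms of the Taylor series of $U'-U$ at $m$ which have degree at most $k+4$ and are at most linear in $X$. Then $\pi(U_\tau)=\tau$. Equation (\ref{toda}) determines the remaining Taylor coefficients recursively. So $U'$ has the same $k$--jet as $U$ whenever $\pi(U')$ has no terms of degree at most $k$.

\medskip\noindent{\em Step 1: approximation.}
Let $T\subset\mathcal P$ be a small closed ball about $0$. Proposition \ref{patch} gives admissible maps $\chi_\tau$ for $\tau\in T$. Proposition \ref{shears} gives maps $\chi_{\tau,n}$, and a neighbourhood $\mathcal N$ of $S$ on which $\Phi_{\chi_{\tau,n}}\to\Phi_{\chi_\tau}$. Apply Proposition \ref{stable} to $\Phi=\Phi_{\chi_0}$. Shrink $T$ so that its conclusions hold for all $\Phi_{\chi_\tau}$, and for all $\Phi_{\chi_{\tau,n}}$ with $n$ large.

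For $(\xi,\eta,Z)$ near $m$, the pair $(\Gamma,\tG)$ of Proposition \ref{patch} lies in $\mathcal O$ and solves (\ref{RH}). Hence $U[\Phi_{\chi_\tau}]=U_\tau$ near $m$, and this extends $U_\tau$ to $\B$. The functions
\[
U_{\tau,n}=U[\Phi_{\chi_{\tau,n}}]
\]
are real solutions with property (2). They are continuous in $\tau$, and converge to $U_\tau$ uniformly on $\B\times T$. Apply to each of them the dilation (\ref{dil}) with $t=\exp(-U_{\tau,n}(m)/2)$. These factors tend to $1$ uniformly. After shrinking $\B$ once, all the stated properties persist, and in addition $U_{\tau,n}(m)=0$.

\medskip\noindent{\em Step 2: removing symmetries.}
For real $\varepsilon$ put
\[
\tau^\varepsilon=\varepsilon\,(z^{k+1}+Yz^{k+2}+Xz^{k+3}).
\]
On the line $X=Y=0$ the Wronskian $\mathcal W[U_{\tau^\varepsilon}]$ is computed from the Cauchy data, and is a polynomial in $\varepsilon$. The coefficient of $\varepsilon^4$ is $(k+1)^2$ times the Wronskian of $1,z^k,z^{k+1},z^{k+2},z^{k+3}$, which is not identically zero. So $\mathcal W[U_{\tau^\varepsilon}]\not\equiv0$ for all small $\varepsilon\neq0$.

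\medskip\noindent{\em Step 3: matching the jet.}
Fix such an $\varepsilon$, with $\tau^\varepsilon$ in the interior of $T$. By the Cauchy estimates
\[
r_n=\sup_{\tau\in T}|\tau-\pi(U_{\tau,n})|\to0 .
\]
For large $n$ the continuous map $\tau\mapsto\tau^\varepsilon+\tau-\pi(U_{\tau,n})$ sends the closed ball of radius $r_n$ about $\tau^\varepsilon$ into itself. By Brouwer's theorem it has a fixed point $\tau_n$. Then $\pi(U_{\tau_n,n})=\tau^\varepsilon$, so $U_{\tau_n,n}$ has property (3).

As $n\to\infty$ these solutions converge to $U_{\tau^\varepsilon}$ on $\B$. Their Wronskians are therefore not identically zero for large $n$, and Proposition \ref{wronsk} gives (4). Finally $U_{\tau^\varepsilon}\to U$ on $\B$ as $\varepsilon\to0$, so a diagonal sequence also satisfies (1).\epf

\subsection{Hydrodynamic reductions}
If $u_N=\kappa E^N$ with a constant $\kappa\ne0$, then (\ref{chain}) is a pair of systems of hydrodynamic type for the $N+1$ unknowns $(u_0,\dots,u_{N-1},E)$. This is the reduction of (\ref{ctoda}) whose Lax function is a Laurent polynomial.
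\begin{coro}\label{hydro}
Every real--analytic solution of (\ref{toda}) is, near each point, a uniform limit of real algebraic solutions which arise from these reductions.
\end{coro}
\pf Take the maps $\chi=\chi_{0,n}$ of Step 1. From $(L,M)=\Phi_\chi^{-1}(\tM,\tL)$ we get $u_N=\kappa E^N$, where $\kappa=H_1(0,1)$ and $H=(H_1,H_2)\neq0$ is the part of $\Phi_\chi^{-1}$ of top degree. Replace $\chi$ by $\ell\circ\chi$ with $\ell\in SL(2,\C)$. This replaces $\Phi_\chi^{-1}$ by $\ell\circ\Phi_\chi^{-1}\circ c\circ\ell^{-1}\circ c$, and so replaces $\kappa$ by
\[
(\ell_{11}H_1+\ell_{12}H_2)(-\bar\ell_{21},\bar\ell_{22}).
\]
By choosing first the second row of $\ell$ and then the first, we can make this non--zero with $\ell$ arbitrarily close to the identity. Proposition \ref{stable} completes the proof.\epf

\subsection{Anti--self--dual Einstein metrics}
By Tod's theorem \cite{Tod}, a Riemannian ASD Einstein metric with non--zero scalar curvature and a Killing vector is, near a generic point and up to a constant factor,
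\begin{equation}\label{todmetric}
g=Z^{-2}\Big(P\big(e^U(dX^2+dY^2)+dZ^2\big)+P^{-1}(dt+\theta)^2\Big),\qquad P=2-ZU_Z .
\end{equation}
Here $U$ solves (\ref{toda}) with $\epsilon=-1$, and
\begin{equation}\label{dtheta}
d\theta=P_X\,dY\wedge dZ+P_Y\,dZ\wedge dX+(Pe^U)_Z\,dX\wedge dY .
\end{equation}
Conversely, every such metric with $PZ\neq0$ is ASD and Einstein.
\begin{coro}\label{einstein}
Every metric (\ref{todmetric}) is locally a $C^\infty$ limit of ASD Einstein metrics whose components, in one fixed coordinate system, are algebraic functions.
\end{coro}
\pf For the approximating solutions, the coefficient $u_0$ is algebraic and satisfies $u_{0,Z}=U_\xi$ and $u_{0,\eta}=E_Z$, by Proposition \ref{poly} and its proof. Up to a constant rescaling of $u_0$, this remains true when we undo the normalising translation and dilation. So there is a real $\varphi$ with $\varphi_\xi=u_0$, $\varphi_Z=U$ and $\varphi_{\xi\eta}=E_Z$. The function $\psi=2Z-ZU+\varphi$ satisfies $\psi_Z=P$ and $\psi_{XX}+\psi_{YY}=-(Pe^U)_Z$. Hence the algebraic one--form
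\[
\theta=\psi_Y\,dX-\psi_X\,dY=2\operatorname{Im}\big((ZU_\xi-u_0)\,d\xi\big)
\]
solves (\ref{dtheta}). By Proposition \ref{stable} the functions $u_0$ converge along with $U$. The limit of $\theta$ solves (\ref{dtheta}) for the given $U$, so it differs from the given one--form by an exact form, which we absorb into $dt$.\epf

\end{document}
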